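\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\def\C{\mathbb{C}}
\def\1{\mathbf{1}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\p{\psi}
\def\om{\omega}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\title[The range of the Monge-Amp\`ere operator]
{The range of the Monge-Amp\`ere operator via Ekeland's principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of V.~Guedj and A.~Zeriahi which identifies the
Monge-Amp\`ere measures of finite energy potentials on a compact K\"ahler manifold.
Ekeland's principle, applied in the space of continuous functions, yields bounded
approximate solutions whose error is small in total variation. The solution is their
regularized upper limit.
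\end{abstract}

\maketitle

\section*{Introduction}

Fix a compact connected K\"ahler manifold $(X,\om)$ of complex dimension $n$, scaled so that
$\int_X\om^n=1$. This note is about the equation
$$
[MA]\hskip2cm (\om+dd^c\f)^n=\mu,
$$
where $\mu$ is a probability measure and $\f$ is $\om$-plurisubharmonic
($\om$-psh), so that $\om_\f:=\om+dd^c\f\geq0$.

S.-T.~Yau \cite{Y} found smooth solutions for smooth volume forms, and S.~Ko{\l}odziej \cite{K}
found continuous ones for densities in $L^q$, $q>1$. For more singular measures the solutions are
unbounded. Following the local theory of U.~Cegrell \cite{C}, V.~Guedj and A.~Zeriahi introduced
the classes $\E^p(X,\om)$ of functions with finite $p$-energy (definition \ref{def}) and
obtained the following.

\begin{thm}[MAIN THEOREM, Guedj-Zeriahi 2005]\label{main}
Let $p\geq1$. A probability measure $\mu$ satisfies $\E^p(X,\om)\subset L^p(\mu)$
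if and only if some $\f\in\E^p(X,\om)$ solves
$$
\om_\f^n=\mu,\qquad \sup_X\f=-1.
$$
There is at most one such $\f$.
\end{thm}

The case $p=1$ is the main theorem of \cite{GZ1}, and the general statement is Theorems 5.1
and 7.5 there (see also \cite[Theorem C]{GZ2}). We prove it for all $n$, all $p\geq1$
and all K\"ahler forms.

The original proof smooths $\mu$, applies Yau's theorem and passes to the limit. The simplest
proof we know of is the variational one of R.~Berman, S.~Boucksom, V.~Guedj and A.~Zeriahi
\cite{BBGZ} (see \cite[Chapter 11]{GZ3}, \cite{DDL}, and \cite{BLSZ} for a recent local version).
It maximizes $E(\f)-\int\f\,d\mu$ over $\E^1(X,\om)$, where $E$ is the Aubin-Mabuchi
energy. This requires:

-- extending $E$ to unbounded functions, with compactness and properness estimates;

-- proving that $\f\mapsto\int\f\,d\mu$ is continuous on sets of bounded energy when $\mu$ is
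dominated by the Monge-Amp\`ere capacity;

-- differentiating the energy of envelopes at an unbounded function;

-- reaching general measures through Cegrell's decomposition, which rests on a generalized
Radon-Nikodym theorem.

\noindent We need none of these steps, nor Yau's theorem, because we do not look for a
maximizer. We prove the following directly, in a few lines.

\begin{thm}\label{dense}
Assume $\mu(\p=-\infty)=0$ for every $\om$-psh function $\p$. Then there are bounded $\om$-psh
functions $u_j$ such that $\om_{u_j}^n\to\mu$ in total variation.
\end{thm}

The point is the norm. A lower bound for Monge-Amp\`ere measures survives taking maxima,
and errors in total variation can be summed. Hence, along a subsequence,
$\lim_j(\sup_{l\geq j}u_l)^*$ solves $[MA]$, with no estimate on the $u_j$.
Finiteness of the energy is checked afterwards. The only non-elementary input is the
Bedford-Taylor theory of \emph{bounded} psh functions.

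Theorem \ref{dense} is a consequence of \cite[Theorems A and 1.3]{GZ2}. What is new, as far
as we know, is its direct proof by Ekeland's principle \cite{E} and its use as the starting point.
The functional to which we apply the principle is that of \cite{BB,BBGZ}, and we handle it by
concavity as in \cite{LN}. Finding approximate subgradients in this way is classical in
convex analysis \cite{BR}. The closest result is due to S.~Boucksom and M.~Jonsson
\cite{BJ}, who show that the Monge-Amp\`ere measures of a maximizing sequence converge to
$\mu$ in the energy topology. The passage to the upper limit goes back to \cite{C,GZ1}.
The energy estimates and the uniqueness argument are shortened forms of known ones, credited
where they occur.

The note is arranged as follows. {\it Section 1} lists the facts we take for granted and treats
envelopes. In {\it section 2} we draw what we need about $\E^p(X,\om)$ from a single inequality,
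and prove uniqueness. Theorems \ref{dense} and \ref{main} are proved in {\it section 3}.
{\it Section 4} only checks that our definitions agree with the variants used in \cite{GZ1}.

\section{Bounded $\om$-psh functions}

Let $PSH(X,\om)$ be the set of $\om$-psh functions not identically $-\infty$.
Let $\B$ consist of the bounded ones, and set $\B^-:=\{u\in\B\,/\,u\leq0\}$.
We write $\|\nu\|$ for the total variation norm of a signed measure.

We use the elementary properties of $\om$-psh functions freely \cite[Chapters 1 and 8]{GZ3}.
In particular $PSH(X,\om)\subset L^q(\om^n)$ for all $q<\infty$, and $\int_X|u|\,\om^n$ is
uniformly bounded when $\sup_Xu=0$. If $v_j\in PSH(X,\om)$ decreases to $v$, then
$\sup_Xv_j\to\sup_Xv$ by upper semicontinuity, and $v\in PSH(X,\om)$ when this limit is finite.

\subsection{The Monge-Amp\`ere operator}

We take four facts from the work of E.~Bedford and A.~Taylor \cite{BT1,BT2,BT3}.

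\begin{itemize}
\item[(A)] For $u_1,\dots,u_n\in\B$, the product $\om_{u_1}\wedge\dots\wedge\om_{u_n}$ is a
probability measure, symmetric and multilinear in its factors. If $T$ is such a product with
$n-1$ factors, then
$$
\langle f,g\rangle_T:=-\int_Xf\,dd^cg\wedge T=\int_Xdf\wedge d^cg\wedge T
$$
is a symmetric nonnegative bilinear form on the span of $\B$.

\item[(B)] If $u_j\in\B$ tends to $u\in\B$ uniformly, or decreasingly, or increasingly almost
everywhere, then $\om_{u_j}^n\to\om_u^n$ weakly.

\item[(C)] If $u,v\in\B$, then $\om_{\max(u,v)}^n=\om_u^n$ on the set $\{u>v\}$.

\item[(D)] If $w$ is bounded and psh in an open set $U\subset\C^n$ and $D\Subset U$ is a ball,
there is a bounded psh function $\tilde w\geq w$ in $U$ with $\tilde w=w$ outside $D$ and
$(dd^c\tilde w)^n=0$ in $D$ \cite[Proposition 9.1]{BT2}.
\end{itemize}

The next lemma contains J.-P.~Demailly's inequality and the comparison principle.

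\begin{lem}\label{max}
If $u,v\in\B$, then
$$
\om_{\max(u,v)}^n\geq\1_{\{u\geq v\}}\om_u^n+\1_{\{u<v\}}\om_v^n
\quad\text{and}\quad
\om_v^n(u<v)\leq\om_u^n(u<v).
$$
\end{lem}

\begin{proof}
By (C), $\om_{\max(u+\e,v)}^n\geq\1_{\{u\geq v\}}\om_u^n+\1_{\{u+\e<v\}}\om_v^n$.
Letting $\e\searrow0$ gives the first inequality. Integrating it over $X$ gives the second.
\end{proof}

For $\f\in PSH(X,\om)$ and $t>0$, set $\f_t:=\max(\f,-t)$. By (C),
$\om_{\f_s}^n=\om_{\f_t}^n$ on $\{\f>-t\}$ when $s>t$. As in \cite{BT3,GZ2} we can thus define
$$
\om_\f^n:=\lim_{t\to+\infty}\nearrow\ \1_{\{\f>-t\}}\om_{\f_t}^n,
$$
a measure of mass at most $1$ which agrees with $\om_{\f_t}^n$ on $\{\f>-t\}$.
Suppose it has mass $1$. Then the two measures also give the same mass to $\{\f\leq-t\}$, where
$\f_t$ is constant. Therefore
\begin{equation}\label{trunc}
\|\om_{\f_t}^n-\om_\f^n\|\leq2\,\om_\f^n(\f\leq-t)
\quad\text{and}\quad
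\int_X|\f_t|^p\om_{\f_t}^n=\int_X|\f_t|^p\om_\f^n.
\end{equation}

\subsection{Envelopes}

For $f\in{\mathcal C}^0(X)$, set $P(f):=\sup\{u\in PSH(X,\om)\,/\,u\leq f\}$.
Its upper semicontinuous regularization still lies below $f$, so $P(f)\in\B$. Clearly
$$
\|P(f)\|_\infty\leq\|f\|_\infty\quad\text{and}\quad\|P(f)-P(g)\|_\infty\leq\|f-g\|_\infty.
$$
We set $\Lambda(f):=E(P(f))$, where
$$
E(u):=\frac1{n+1}\sum_{j=0}^n\int_Xu\,\om_u^j\wedge\om^{n-j},\qquad u\in\B.
$$

\begin{lem}\label{env}
For all $f,g\in{\mathcal C}^0(X)$,
$$
\Lambda(g)-\Lambda(f)\geq\int_X(g-f)\,\om_{P(g)}^n.
$$
In particular $\Lambda$ is $1$-Lipschitz.
\end{lem}

\begin{proof}
Fix $u,v\in\B$ and set $w:=v+s(u-v)$, $0\leq s\leq1$. Integration by parts gives
\begin{align*}
\frac d{ds}E(w)&=\frac1{n+1}\sum_{j=0}^n\int_X(u-v)
\left[(j+1)\,\om_w^j\wedge\om^{n-j}-j\,\om_w^{j-1}\wedge\om^{n-j+1}\right]\\
&=\int_X(u-v)\,\om_w^n.
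\end{align*}
The second derivative is $-n\langle u-v,u-v\rangle_{\om_w^{n-1}}\leq0$. Hence
$E(u)-E(v)\geq\int_X(u-v)\,\om_u^n$. We take $u=P(g)$ and $v=P(f)\leq f$.
It remains to see that $\om_u^n$ vanishes on the open set $\{u<g\}$.

Near a point of this set write $\om=dd^c\rho$, and choose a constant $c$ with
$u+\rho<c<g+\rho$ on a smaller neighborhood. Apply (D) there to $u+\rho$, on a ball $D$ around the
point. The new function is at most $c$ by the maximum principle. After subtracting $\rho$ and
extending by $u$, we get an $\om$-psh function between $u$ and $g$, which must be $u$.
Thus $\om_u^n=0$ in $D$.
\end{proof}

\section{Finite energy classes}

Fix $p\geq1$. For $u\in\B$ we set $N(u)=N_p(u):=\|u\|_{L^p(\om_u^n)}$.

\begin{defi}\label{def}
A function $\f\in PSH(X,\om)$ belongs to $\E^p=\E^p(X,\om)$ if it is the limit of a decreasing
sequence $u_j\in\B$ along which $N$ is bounded.
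\end{defi}

This class is stable under adding constants, and $\E^p\subset\E^1$.
The following variant of \cite[Lemma 2.3 and Proposition 2.5]{GZ2} is our basic estimate.

\begin{lem}\label{key}
If $u,w\in\B^-$, then
\begin{equation}\label{cross}
\|u\|_{L^p(\om_w^n)}\leq\tfrac12N(w)+2^nN(u).
\end{equation}
Consequently, for $w,u_1,\dots,u_m\in\B^-$ and $\lambda_j\geq0$ with $\sum\lambda_j\leq1$,
\begin{equation}\label{conv}
w\geq\sum\lambda_ju_j\quad\Longrightarrow\quad N(w)\leq2^{n+1}\sum\lambda_jN(u_j).
\end{equation}
\end{lem}

\begin{proof}
Since $\om_w\leq2\om_{w/2}$, lemma \ref{max} gives, for $s>0$,
$$
\om_w^n(u<w/2-s)\leq2^n\om_u^n(u<w/2-s)\leq2^n\om_u^n(u<-s).
$$
Integrating against $ps^{p-1}ds$, we get $\|(w/2-u)_+\|_{L^p(\om_w^n)}\leq2^nN(u)$.
Now (\ref{cross}) follows from $|u|\leq|w|/2+(w/2-u)_+$. Under the assumption of (\ref{conv}),
$$
N(w)\leq\sum\lambda_j\|u_j\|_{L^p(\om_w^n)}\leq\tfrac12N(w)+2^n\sum\lambda_jN(u_j).\qedhere
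$$
\end{proof}

\begin{pro}\label{class}
Let $\f\in\E^p$, $\f\leq-1$.

1) $N$ is bounded on $\{w\in\B^-\,/\,w\geq\f\}$.

2) $\om_\f^n$ is a probability measure and $\f\in L^p(\om_\f^n)$.

3) $\om_{v_j}^n\to\om_\f^n$ weakly for every sequence $v_j\in\B$ decreasing to $\f$.
\end{pro}

\begin{proof}
Let $u_j$ be as in the definition; we can assume $u_j\leq0$. Given $w$, the functions
$w_j:=\max(w,u_j)$ decrease to $w$, and $N(w_j)\leq C:=2^{n+1}\sup_lN(u_l)$ by (\ref{conv}).
Thus $\int|w_i|^p\om_{w_j}^n\leq C^p$ for $j\geq i$. As $|w_i|^p$ is lower semicontinuous,
(B) yields $\int|w_i|^p\om_w^n\leq C^p$. Letting $i\to\infty$ proves 1).

It follows that $\om_{\f_t}^n(\f\leq-t)\leq(C/t)^p$, so $\om_\f^n$ has mass $1$. Then
(\ref{trunc}) gives $\f\in L^p(\om_\f^n)$.

Finally $v_j\leq0$ for large $j$, so 1) and (\ref{trunc}) give
$\|\om_{v_j}^n-\om_{\max(v_j,-t)}^n\|\leq2(C/t)^p$. The same bound holds for $\f$, and
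$\om_{\max(v_j,-t)}^n\to\om_{\f_t}^n$ by (B). This proves 3).
\end{proof}

By 3), $\om_\f^n$ is the measure considered in \cite{GZ1}. By (\ref{trunc}), property 2)
characterizes $\E^p$, which is therefore also the class of \cite{GZ2}.

We next make the integrability condition quantitative, along the lines of
\cite[Lemmas 3.6 and 4.7]{GZ1}.

\begin{lem}\label{growth}
Assume $\E^p\subset L^p(\mu)$ and let $\p\in PSH(X,\om)$, $\p\leq-1$. There is $C>0$ such that
$$
\|\p_t\|_{L^p(\mu)}\leq C\,N(\p_t)^{p/(p+1)}\quad\text{for all }t\geq1.
$$
\end{lem}

\begin{proof}
For every $R$, the $L^p(\mu)$-norm is bounded on $\{u\in\B^-\,/\,N(u)\leq R\}$.
Otherwise this set contains functions $u_j$ with $\|u_j\|_{L^p(\mu)}\geq4^j$. The partial sums
$w_m$ of $w:=\sum_{j\geq1}2^{-j}u_j$ decrease, and $-\sup_Xw_m\leq N(w_m)\leq2^{n+1}R$ by
(\ref{conv}). So $w\in\E^p$, although $\|w\|_{L^p(\mu)}\geq2^j$ for all $j$.

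Now set $u:=\p_t$ and $\delta:=N(u)^{-p/(p+1)}\leq1$. We have
$\om_{\delta u}^n\leq(\om+\delta\om_u)^n\leq\om^n+2^n\delta\,\om_{u/2}^n$, hence
$$
N(\delta u)^p\leq\int_X|\p|^p\om^n+2^{n+p}\delta^{p+1}N(u/2)^p.
$$
Since $N(u/2)\leq2^nN(u)$ by (\ref{conv}), the right hand side is bounded independently of $t$.
So is $\|\delta u\|_{L^p(\mu)}$, by the first step.
\end{proof}

For uniqueness we use the argument of E.~Calabi and Z.~B{\l}ocki \cite{B1}, as in \cite{GZ1}.
Thanks to (\ref{trunc}) it can be run on bounded functions.

\begin{thm}[Uniqueness]\label{uniq}
If $\f,\p\in\E^1$ and $\om_\f^n=\om_\p^n$, then $\f-\p$ is constant.
\end{thm}

\begin{proof}
Assume $\f,\p\leq-1$ and let $\mu$ be the common measure. Set
$$
u:=\f_t,\quad v:=\p_t,\quad f:=u-v,\quad h:=(u+v)/2,
$$
and, for $0\leq j\leq n-1$, $T_j:=\om^j\wedge\om_h^{n-1-j}$ and $a_j:=\langle f,f\rangle_{T_j}$.
By (\ref{conv}) and proposition \ref{class} there is $M$, independent of $t$, such that
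\begin{equation}\label{grad}
\sum_j\langle h,h\rangle_{T_j}=\int_X(-h)(\om_h^n-\om^n)\leq N_1(h)\leq M.
\end{equation}
Since $T_0\leq\sum_k\om_u^k\wedge\om_v^{n-1-k}$ and $|f|\leq t$, (\ref{trunc}) yields
$$
a_0\leq\int_Xf\,(\om_v^n-\om_u^n)\leq2t\,\mu(\f\leq-t)+2t\,\mu(\p\leq-t).
$$
This tends to $0$ as $t\to+\infty$, because $\f,\p\in L^1(\mu)$.

For $j\leq n-2$, set $S:=\om^j\wedge\om_h^{n-2-j}$. Both $\om_u\wedge S$ and $\om_v\wedge S$ are at
most $2T_j$, so the Cauchy-Schwarz inequality gives
$$
a_{j+1}-a_j=\int_Xf\,dd^cf\wedge dd^ch\wedge S
=\langle f,h\rangle_{\om_v\wedge S}-\langle f,h\rangle_{\om_u\wedge S}\leq4\sqrt{Ma_j}.
$$
By induction $a_{n-1}=\int_Xdf\wedge d^cf\wedge\om^{n-1}\to0$. As $f\to\f-\p$ in $L^1(\om^n)$,
we get $d(\f-\p)=0$. Thus $\f=\p+c$ almost everywhere, hence everywhere.
\end{proof}

\section{Range of the operator}

We first solve $[MA]$ with no reference to the classes $\E^p$. This recovers the existence
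part of \cite[Theorem A]{GZ2}.

\begin{thm}\label{exist}
Let $\mu$ be a probability measure such that $\mu(\p=-\infty)=0$ for all $\p\in PSH(X,\om)$.
Then $\mu=\om_\f^n$ for some $\f\in PSH(X,\om)$ with $\sup_X\f=-1$.
\end{thm}

There are three steps:
\begin{itemize}
\item The assumption on $\mu$ makes $F(f):=\int_Xf\,d\mu-\Lambda(f)$ decrease at most
sublinearly on ${\mathcal C}^0(X)$.
\item Ekeland's principle then gives a point $f$ where $F$ has small slope. This means that
$\|\om_{P(f)}^n-\mu\|$ is small, which is theorem \ref{dense}.
\item The upper limit of these approximate solutions is a solution.
\end{itemize}
We recall the principle together with its proof.

\begin{lem}[Ekeland \cite{E}]\label{eke}
Let $H$ be a continuous function on a Banach space, bounded from below, and let $\e>0$.
There exists $f$ such that $H(g)\geq H(f)-\e\|g-f\|$ for all $g$.
\end{lem}

\begin{proof}
The set $S(f):=\{g\,/\,H(g)+\e\|g-f\|\leq H(f)\}$ is closed and contains $f$, and $g\in S(f)$ implies
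$S(g)\subset S(f)$. Start from any $f_0$ and choose $f_{j+1}\in S(f_j)$ with
$H(f_{j+1})\leq\inf_{S(f_j)}H+2^{-j}$. Then $S(f_{j+1})$ lies within distance $2^{-j}/\e$ of
$f_{j+1}$. Hence $\bigcap_jS(f_j)$ is a single point $f$, and $S(f)=\{f\}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{dense}]
Fix $\e>0$. There is $t>0$ such that
$$
\mu\left(u<\sup_Xu-t\right)\leq\e\quad\text{for all }u\in\B.
$$
Otherwise we find $u_j\in\B$ with $\sup_Xu_j=0$ and $\mu(u_j<-4^j)>\e$. The series
$\p:=\sum_{j\geq1}2^{-j}u_j$ converges in $L^1(\om^n)$ and is $\om$-psh. It satisfies
$\mu(\p<-2^j)>\e$ for all $j$, hence $\mu(\p=-\infty)\geq\e$, a contradiction.

Since $f\geq P(f)$ and $\Lambda(f)\leq\sup_XP(f)$, we deduce that for all $f\in{\mathcal C}^0(X)$,
$$
F(f)\geq\int_X\left(P(f)-\sup_XP(f)\right)d\mu\geq-t-2\e\|f\|_\infty.
$$
So lemma \ref{eke} applies to $F+2\e\|\cdot\|_\infty$. It gives $f\in{\mathcal C}^0(X)$ such that
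$$
F(g)-F(f)\geq-3\e\|g-f\|_\infty\quad\text{for all }g\in{\mathcal C}^0(X).
$$
Take $g=f+s\chi$, with $s>0$ and $\chi$ continuous, $|\chi|\leq1$. By lemma \ref{env},
$$
-3\e\leq\frac{F(f+s\chi)-F(f)}s\leq\int_X\chi\left(\mu-\om_{P(f+s\chi)}^n\right).
$$
As $s\to0$, $P(f+s\chi)$ tends to $P(f)$ uniformly. By (B),
$\int_X\chi\,(\om_{P(f)}^n-\mu)\leq3\e$. Since $\chi$ is arbitrary,
$\|\om_{P(f)}^n-\mu\|\leq3\e$.
\end{proof}

\begin{proof}[Proof of theorem \ref{exist}]
Choose $u_j\in\B$ with $\sup_Xu_j=-1$ and $\|\om_{u_j}^n-\mu\|\leq2^{-j}$. Set
$$
v_j:=\Big(\sup_{l\geq j}u_l\Big)^*\in\B\quad\text{and}\quad
\sigma_j:=\sum_{l\geq j}|\om_{u_l}^n-\mu|,
$$
so that $\|\sigma_j\|\to0$. We have $\om_{u_l}^n\geq\mu-\sigma_j$ for all $l\geq j$. By lemma
\ref{max} this lower bound passes to $\max(u_j,\dots,u_m)$. These maxima increase to $v_j$ almost
everywhere, so (B) gives $\om_{v_j}^n\geq\mu-\sigma_j$.

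The $v_j$ decrease to a function $\f\in PSH(X,\om)$ with $\sup_X\f=-1$. Since
$\{\f>-t\}\subset\{v_j>-t\}$, it follows from (C) that
$$
\om_{\max(v_j,-t)}^n\geq\1_{\{\f>-t\}}\om_{v_j}^n\geq\1_{\{\f>-t\}}\mu-\sigma_j.
$$
Letting $j\to\infty$, we obtain $\om_{\f_t}^n\geq\1_{\{\f>-t\}}\mu$ by (B). As
$\mu(\f=-\infty)=0$, letting $t\to+\infty$ yields $\om_\f^n\geq\mu$. Equality holds because
$\om_\f^n$ has mass at most $1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Assume $\E^p\subset L^p(\mu)$. For any $\p\in PSH(X,\om)$ with $\p\leq-1$, lemma \ref{growth}
and the trivial bound $N(\p_t)\leq t$ give
$$
t\,\mu(\p=-\infty)^{1/p}\leq Ct^{p/(p+1)}\quad\text{for all }t\geq1,
$$
hence $\mu(\p=-\infty)=0$. Theorem \ref{exist} provides $\f$ with $\om_\f^n=\mu$ and $\sup_X\f=-1$.
By (\ref{trunc}) and lemma \ref{growth} again,
$$
N(\f_t)=\|\f_t\|_{L^p(\mu)}\leq C\,N(\f_t)^{p/(p+1)}.
$$
Thus $N(\f_t)$ is bounded and $\f\in\E^p$. Uniqueness follows from theorem \ref{uniq}.

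Conversely, let $\mu=\om_\f^n$ with $\f\in\E^p$, $\f\leq-1$, and let $\p\in\E^p$, $\p\leq-1$.
By (\ref{cross}),
$$
\int_{\{\f>-t\}}|\p_t|^pd\mu\leq\int_X|\p_t|^p\om_{\f_t}^n
\leq\left(\tfrac12N(\f_t)+2^nN(\p_t)\right)^p,
$$
which is bounded by proposition \ref{class}. Letting $t\to+\infty$ gives $\p\in L^p(\mu)$.
\end{proof}

\section{Comparison of definitions}

Definitions 4.1 and 7.1 of \cite{GZ1} also ask that $\nabla\f\in L^2$. This is automatic:
the computation (\ref{grad}) with $h=\f_t$ bounds
$\int_Xd\f_t\wedge d^c\f_t\wedge\om^{n-1}$ by $N_1(\f_t)$.

On surfaces, \cite{GZ1} has a second description of $\E^1$. Let $n=2$ and let $\f\leq-1$ be $\om$-psh with
$\nabla\f\in L^2$, that is, $\f\in L^1(\om\wedge\om_\f)$. The second description requires
$\f\in L^1(\nu)$, where $\nu:=\om\wedge\om_\f+dd^c(\f\,\om_\f)$. To see that it is equivalent
to ours, we use two published facts. There are smooth $\om$-psh functions $u_j\leq0$ decreasing
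to $\f$ \cite{BK}, and for any such sequence $\om_{u_j}^2\to\nu$ weakly \cite{B2}.

If $\f\in\E^1$, proposition \ref{class} then gives $\nu=\om_\f^2$ and $\f\in L^1(\nu)$.
Conversely assume $\f\in L^1(\nu)$, and write $u=u_j$. For $T=\om_u$ and for $T=\om+\om_\f$,
the product $\om_\f\wedge T:=\om\wedge T+dd^c(\f T)$ is a positive measure, and
$$
\int_X(-\f)\,\om_u\wedge T=\int_X(-\f)\,\om\wedge T+\int_X(-u)\,dd^c(\f T)
\leq\int_X(-\f)(\om+\om_\f)\wedge T.
$$
Using these two choices of $T$ in turn, we get
$$
N_1(u_j)\leq\int_X(-\f)\,\om_{u_j}^2\leq\int_X(-\f)\left(\om^2+2\,\om\wedge\om_\f+\nu\right)<+\infty,
$$
so $\f\in\E^1$.

\end{document}
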